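\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\sm}{{\mathrm{sm}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title{$\A^1$ Curves on Log K3 Surfaces of Type II}
\author{Claude}
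\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which log K3 surfaces of type II with nowhere vanishing $2$-form contain infinitely many $\A^1$ curves. Chen and Zhu did this for genuine log K3 surfaces. Outside four explicit families, we find such curves on every log K3 surface of type II, and they can be chosen to miss any given finite set.
\end{abstract}

\maketitle

\section{Introduction}

Rational curves with at most one place at infinity, or $\A^1$ curves, cannot move on a surface that carries a logarithmic $2$-form. The basic problem about them is therefore one of existence. Every projective K3 surface in characteristic zero contains infinitely many rational curves \cite{CGL}. Chen and Zhu \cite{CZ} asked what happens on the open surfaces studied by Iitaka \cite{I} and Zhang \cite{Z}.

\begin{question}\label{Q}
Which log K3 surfaces contain infinitely many $\A^1$ curves?
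\end{question}

Here a \emph{log K3 surface} is a smooth projective surface $X$ with a normal crossing divisor $D$, such that $X\setminus D$ has log Kodaira dimension $0$, log irregularity $q=0$, and a nonzero log $2$-form $\omega$. It has \emph{type II} if $X$ is rational, and it is \emph{genuine} if $K_X+D\sim0$. A cycle of smooth rational curves has \emph{type} $(\lambda_1,\dots,\lambda_n)$ if these are the self-intersections of its components.

\begin{thm}[Chen--Zhu {\cite[Theorems 1.3 and 1.4]{CZ}}]\label{CZ}
After a change of compactification, the boundary of a genuine log K3 surface of type II is an anticanonical curve of one of the following kinds:
\begin{enumerate}
\item[C0.] a smooth elliptic curve;
\item[C1.] an irreducible nodal curve;
\item[C2.] a cycle of type $(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\ne0,-1$ and $\lambda_i\le-2$ for $i>1$;
\item[C3.] a cycle of type $(\lambda,0)$ with $\lambda\ne-1$;
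\item[C4.] a cycle of type $(\lambda_1,\lambda_2)$ with $\lambda_1,\lambda_2>0$.
\end{enumerate}
The number of $\A^1$ curves is infinite for C0--C3 and finite for C4.
\end{thm}

Being genuine is a strong restriction. It is lost when one deletes a single point or a single $(-2)$-curve, and \S\ref{SECEX} shows that deleting two points can change the answer. For an arbitrary log K3 surface we consider the \emph{symplectic locus}
\[
U=\{x\in X\setminus D:\omega(x)\ne0\}.
\]

\begin{defn}
A \emph{pair} $(Y,A)$ is a projective rational surface $Y$ with Du Val singularities, together with a normal crossing curve $A\in|-K_Y|$ contained in $Y_\sm$. Its \emph{interior} is $V=Y\setminus A$.
\end{defn}

The curve $A$ is either smooth elliptic or a cycle of rational curves, possibly irreducible. In type II we have $U=V\setminus\Sigma$, where $V$ is the interior of a pair and $\Sigma$ is a finite set containing its singular points (Lemma \ref{MODEL}). The genuine surfaces are those with $X\setminus D=U$ and $\Sigma=\emptyset$.

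We call a smooth surface $U'$ \emph{exceptional} in the following cases. In the last three, $U'=V'\setminus\Sigma'$ with $\Sigma'$ finite and $V'$ the interior of a pair $(Y',A')$.
\begin{enumerate}
\item[E1.] $q(U')>0$.
\item[E2.] $A'$ has type $(\lambda_1,\lambda_2)$ with $\lambda_1,\lambda_2>0$.
\item[E3.] $A'$ has type $(\lambda,0)$ with $\lambda>0$.
\item[E4.] $V'$ is obtained from the Cayley cubic $\Gm^2/\{\pm1\}$ by resolving some (possibly none) of its four nodes.
\end{enumerate}
In case E3, let $\Gamma\subset\Aut V'$ be generated by the automorphism \eqref{TWIST} below. In case E4, let $\Gamma$ be the image of the level two congruence subgroup of $\mathrm{SL}_2(\BZ)$. A point of $V'$ is \emph{periodic} if its $\Gamma$-orbit is finite.

\begin{thm}[$\A^1$ curves on log K3 surfaces of type II]\label{MAIN}
Let $(X,D)$ be any log K3 surface of type II, and let $U$ be its symplectic locus.
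\begin{enumerate}
\item Suppose that no connected finite \'etale cover of $U$ is exceptional. Then $U$ contains infinitely many $\A^1$ curves missing any given finite set. In particular $X\setminus D$ contains infinitely many $\A^1$ curves.
\item If $U$ has such a cover of type E1 or E2, then $U$ contains only finitely many $\A^1$ curves.
\item Suppose that $U$ has such a cover $V'\setminus\Sigma'$ of type E3 or E4. Then the $\A^1$ curves of $V'$ form finitely many $\Gamma$-orbits. The surface $U$ contains infinitely many $\A^1$ curves if and only if some curve in an infinite orbit contains no periodic point of $\Sigma'$. In either event, some finite subset of $U$ meets every $\A^1$ curve of $U$.
\end{enumerate}
\end{thm}

This answers Question \ref{Q} for all surfaces of type II on which $\omega$ has no zeros. The proof shows that it is enough to examine one cover, of degree at most $9$.

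\begin{cor}\label{COR}
\begin{enumerate}
\item If $(X,D)$ has type II and $D$ contains an elliptic curve, then $U$ contains infinitely many $\A^1$ curves if and only if no \'etale double cover of $U$ has $q>0$.
\item A genuine log K3 surface of type C0, C1 or C2 still contains infinitely many $\A^1$ curves after any finite set is deleted.
\end{enumerate}
\end{cor}

Since \cite{CZ}, much has been learned about smooth pairs whose boundary is a cycle. Mandel \cite{M} classified them from the point of view of cluster varieties, and E2 and E3 are the counterparts of the finite and affine cluster types. McDuff and Siegel \cite{MS} used scattering diagrams to construct $\A^1$ curves with prescribed contact at the node of an anticanonical curve on a del Pezzo surface. Koll\'ar \cite{K} determined the automorphism groups when the boundary is irreducible. To our knowledge, these results do not keep the curves away from prescribed points or $(-2)$-curves. That is the main difficulty here, because a rigid curve cannot be moved into general position.

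For C0 and C1, Chen and Zhu use sections of high degree of a ruled surface. Our main tool (Proposition \ref{GLUE}) is an analytic version of their construction. It needs a ruling only near one or two real arcs in the base, and the rest of the resulting curve is exponentially close to $A$. This controls the position of the curve. It also applies to the del Pezzo surface with an $E_8$ point, which has no ruling. The remaining cases are reduced to this construction by covers and the minimal model program, or treated with automorphisms. We do not use the rational connectedness theorem of Keel and McKernan, on which case C2 of \cite{CZ} rests.

In \S\ref{SECMODEL} we set up minimal models and covers, and \S\ref{SECGLUE} contains the construction of curves. Boundaries of type $(\lambda,0)$ are studied in \S\ref{SECFIB} and irreducible boundaries in \S\ref{SECIRR}. We prove Theorem \ref{MAIN} in \S\ref{SECPROOF} and give examples in \S\ref{SECEX}.

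\subsection{Remarks on Question \ref{Q}}
Two things are not settled here. First, if $\omega$ has zeros on $X\setminus D$ and $U$ falls under (2) or (3), we do not decide whether infinitely many $\A^1$ curves meet the zero locus. Such curves $C$ have negative expected dimension $-(K_X+D)C$. Second, we do not treat type I, where $X$ is birational to a K3 surface.

\subsection*{Convention and terminology}
An \emph{$\A^1$ curve} is a closed integral curve whose normalization is $\A^1$ or $\PP^1$. We work over $\BC$. Since $\A^1$ curves on our surfaces are rigid \cite[Lemma 3.4]{CZ}, the Lefschetz principle extends the results to all algebraically closed fields of characteristic zero.

For a pair $(Y,A)$, we write $\wt Y$ for the minimal resolution and $\omega$ for a $2$-form with divisor $-A$. A \emph{cover} of a normal surface is a finite surjective morphism from a normal irreducible surface that is \'etale in codimension one. A \emph{canonical blowup} is the blowup of a node of $A$, with the reduced preimage of $A$ as the new boundary. A \emph{half point attachment of weight $a$} is the blowup of the length $a$ subscheme of $A$ at a smooth point of $A$, with the proper transform as the new boundary. It adds one curve to the interior.

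We call $V$ \emph{rich} if for every finite $\Sigma\subset V$ there is a nonconstant morphism $\A^1\to V\setminus\Sigma$. Enlarging $\Sigma$ repeatedly, we then get infinitely many $\A^1$ curves in $V\setminus\Sigma$. If $V'\to V$ is quasi-finite and $V'$ is rich, then $V$ is rich.

\section{Minimal models and covers}\label{SECMODEL}

We use the minimal model program (MMP) and abundance for log surfaces freely. The first lemma is standard; compare \cite{I,Z}.

\begin{lem}\label{MODEL}
The symplectic locus of a log K3 surface of type II has the form $V\setminus\Sigma$, with $V$ the interior of a pair and $\Sigma$ finite.
\end{lem}

\begin{proof}
We may assume that $D$ has simple normal crossings. Let $Z$ be the member of $|K_X+D|$, and let $\mu:(X,D)\to(Y,A)$ be the result of the $(K_X+D)$-MMP. Only components of $Z$ are contracted. All of them are contracted, because $\mu_*Z$ is semiample of Iitaka dimension zero. Thus $U=Y\setminus(A\cup\mu(Z))$, and $(Y,A)$ is dlt with $K_Y+A\sim0$. Off $A$, the surface $Y$ is klt and Gorenstein, hence Du Val. A singular point of $Y$ on $A$ would have a nonintegral different, which is impossible since $K_Y+A$ is Cartier.
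\end{proof}

The boundary of a pair is connected, since $H^1(K_Y)=0$. By adjunction it is an elliptic curve or a cycle.

The $K_Y$-MMP of a surface with Du Val singularities is described in \cite[Lemmas 3.3 and 3.4]{KM}. Each birational step is the blowup of an ideal $(x,y^a)$ at a smooth point. The program ends with a del Pezzo surface of Picard number one or with a conic bundle of relative Picard number one. Each fiber of the latter is either a smooth curve in the smooth locus, or a double fiber through singular points of type $A$ or $D$. For a pair, it follows that every birational step undoes a canonical blowup or a half point attachment. In particular it replaces $V$ by an open subset.

Suppose that $A$ is a cycle. A \emph{ray} of $V$ is a divisorial valuation along which $\omega$ has a pole. The rays are the boundary components of the iterated canonical blowups. So two pairs with the same interior have a common canonical blowup, and $\Aut V$ permutes the rays. After canonical blowups, a curve with exactly one place at infinity meets the boundary at a smooth point; this assigns a ray to the curve. The rays of a torus are the primitive vectors of its cocharacter lattice. By \cite[Proposition 1.3]{GHK}, if $Y$ is smooth then some canonical blowup of $(Y,A)$ is obtained from a toric pair by half point attachments of weight one.

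We call $V$ \emph{primitive} if $Y$ has no cover of degree greater than one. This does not depend on the choice of $Y$.

\begin{lem}\label{COVER}
Let $(Y,A)$ be a pair with $A$ a cycle.
\begin{enumerate}
\item Every cover of $V$ is the interior of a pair whose boundary is a cycle.
\item $V$ has a primitive cover of degree at most $9$.
\item If $V$ is primitive, so is every open subset that is the interior of a pair.
\item If $V$ is primitive, so is every cover $V'$ of $V$. Moreover each component of $A$ has irreducible preimage in the normalization of $Y$ in $V'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The normalization $Y'$ of $Y$ in the cover is locally toric over $A$, and the reduced preimage $A'$ of $A$ is anticanonical. Resolve the toric singularities at the nodes of $A'$. The boundary is then a disjoint union of cycles of rational curves, and the other singularities are Du Val. The surface is birationally ruled, and the anticanonical boundary dominates the base of the ruling. So the surface is rational and the boundary is connected.

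(2) A cover of $Y$ gives a cover of the same degree of the end product $Y_0$ of the MMP. If $Y_0$ is del Pezzo, so is the cover, and $K^2\le9$ bounds the degree by $9$. If $Y_0$ is a conic bundle, the cover is induced from a cover of the base that is ramified only at the double fibers, with index at most two. A double fiber meets the boundary in one point. So if there is one, the horizontal part of the boundary is an irreducible rational bisection, ramified at every double fiber. Hence there are at most two double fibers, and the degree is at most $2$. Now take a cover of $Y$ of maximal degree.

(3) Let $V'\subset V$ be the interior of $(Y',A')$. Every prime divisor of $Y$ either meets $V'$ or has center on $A'$. A cover of $Y'$ is \'etale near $A'$, so it induces a cover of $Y$.

(4) First let $V'\to V$ be Galois with group $G$, and let $Y'$ be the normalization. The dual graph of $A'$ is a circle that covers the dual graph of $A$. The subgroup $G_0$ acting trivially on this circle contains the inertia groups of the boundary components. So $Y'/G_0\to Y$ is a cover, $G_0=G$, and the map of circles has degree one. Taking Galois closures, we get the same conclusion for all covers of $V$. This proves the second assertion. A cover of degree $d$ of a pair with interior $V'$ gives a cover of $V$ whose map of circles has degree $d$. Hence $d=1$.
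\end{proof}

Let $\ell(V)$ be the largest order of a local fundamental group of $V$.

\begin{lem}\label{LOCAL}
Let $V$ be the interior of a pair. If $V$ is singular, has no $E_8$ point, and $\Cl(V)$ is finite, then $V$ has a cover $V'$ with $\ell(V')<\ell(V)$.
\end{lem}

\begin{proof}
Let $x$ be a singular point. If every Weil divisor were Cartier at $x$, the root lattice of $x$ would be an orthogonal summand of the unimodular lattice $\Pic\wt Y$. It would then be unimodular, hence $E_8$. So some class in $\Cl(V)$ is not Cartier at $x$. This class is torsion, so it becomes trivial on a cyclic cover, and that cover is not \'etale at any point over $x$. Take a cover dominating these covers for all $x$.
\end{proof}

\section{$\A^1$ curves from families of conics}\label{SECGLUE}

\subsection{A gluing construction}
A \emph{family of conics} on $(Y,A)$ is a locally biholomorphic map $f:\mathcal C\to Y_\sm$, where $\mathcal C$ is a $\PP^1$-bundle over an open Riemann surface $B$ and $\wt B=f^{-1}(A)$ is finite of degree two over $B$. Holomorphic line bundles on $B$ and $\wt B$ are trivial. So we may write
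\[
\mathcal C=B\times\PP^1,\qquad \wt B=\{z^2=\Delta(b)\},
\]
where $z|_{\wt B}$ is any prescribed trace-free generator of $\CO_{\wt B}$ over $\CO_B$.

The complement $G=\mathcal C\setminus\wt B$ is a family of groups over $B$, with product $(zz'+\Delta)/(z+z')$ and identity $z=\infty$. Let $[m]:G\to G$ be the $m$-th power map. If $\Delta(b)=0$, then $1/z$ identifies $G_b$ with $(\BC,+)$. If $P=(b,r)\in\wt B$ and $r\ne0$, then
\[
\chi_P=\frac{z-r}{z+r}
\]
identifies $G_b$ with $\BC^*$. Let $\alpha$ be the residue of $\omega$, a nowhere vanishing form on $A_\sm$. The form $f^*\omega$ has divisor $-\wt B$. So, with the appropriate sign for $\alpha$, in the coordinates $(P,\chi_P)$ we have
\begin{equation}\label{FORM}
f^*\omega=f^*\alpha\wedge d\log\chi_P .
\end{equation}

\begin{defn}
A \emph{seed} for the family consists of the following data.
\begin{enumerate}
\item Open sets with $\PP^1=W\cup\Omega$, where $\Omega$ is connected, $W\subset\BC$, and the components of $W$ are simply connected.
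\item A holomorphic immersion $h=(b,z):W\to G$.
\item Holomorphic maps $\phi:\Omega\to A_\sm$ and $v:\Omega\to\{|v|<1\}$ such that $v^{-1}(0)=\{\infty\}$ and $(\phi,v)$ is an immersion on $\Omega\setminus\{\infty\}$.
\end{enumerate}
On $W\cap\Omega$ we require that $\Delta(b)\neq0$ and that $b$ has a holomorphic lift $P$ to $\wt B$ with $\phi=f\circ P$ and $v=\chi_P(h)$.

The seed is \emph{adapted} to a finite set $\Sigma\subset V$ if, for every $s\in W$ such that $f(G_{b(s)})$ meets $\Sigma$, we have $b'(s)\ne0$ and $h(s)$ has infinite order in $G_{b(s)}$.
\end{defn}

\begin{prop}\label{GLUE}
If there is a seed adapted to $\Sigma$, then there is a morphism $\psi:\PP^1\to Y_\sm\setminus\Sigma$ with $\psi^{-1}(A)=\{\infty\}$.
\end{prop}

The maps $f\circ[m]\circ h$ and $\phi$ nearly agree on $W\cap\Omega$. After the coordinate normal to $A$ is rescaled by $\frac1m\log$, the problem of gluing them has a limit as $m\to\infty$. The limit is unobstructed, as in Kodaira's stability theorem \cite{Ko} for $(-1)$-curves.

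\begin{proof}
\emph{Step 1: charts.} Choose local charts, depending holomorphically on $s$,
\begin{align*}
\Psi_1(s,\cdot)&:(\BC^2,0)\to(G,h(s)) &&(s\in W),\\
\Psi_2(s,\cdot)&:(\BC^2,0)\to(Y,\phi(s)) &&(s\in\Omega),
\end{align*}
such that $\Psi_2(s,\cdot)^{-1}(A)$ is the first coordinate axis. To see that they exist, note that the graphs of $h$ and $\phi$ have Stein neighborhoods \cite{Siu} and trivial conormal bundles. By Cartan's Theorem B, a conormal frame extends to two functions vanishing on the graph. For $\phi$ we take the second frame vector conormal to $A$, and extend it to a function vanishing on $\Omega\times A$.

Let $s\in W\cap\Omega$ and let $p\in\BC^2$ be small. Let $P'\in\wt B$ be the point near $P(s)$ in the fiber that contains $\Psi_1(s,p)$. Define $\Phi(s,p)=(\zeta,k)$, with $\Phi(s,0)=0$, by
\[
f(P')=\Psi_2(s,\zeta,0),\qquad \chi_{P'}(\Psi_1(s,p))=v(s)e^k .
\]
Then $\Phi(s,\cdot)$ is a local biholomorphism.

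\emph{Step 2: the linear problem.} The derivative $\partial_p\Phi(s,0)$ glues $h^*T_G$ on $W$ to $\phi^*T_A\oplus\CO$ on $\Omega$. Let $\mathcal T$ be the resulting rank two bundle on $\PP^1$. By \eqref{FORM}, the forms $f^*\omega$ and $\alpha\wedge dk$ trivialize its determinant. The sections $h'(s)$ and $(\phi'(s),v'(s)/v(s))$ glue to a section of $\mathcal T$. This section has no zero in $\BC$ and has a simple zero at $\infty$. Hence there is an exact sequence
\[
0\to\CO(1)\to\mathcal T\to\CO(-1)\to0,
\]
and $H^1(\mathcal T)=0$.

Choose open sets $W_1\Subset W$ and $\Omega_1\Subset\Omega$ that cover $\PP^1$. Write $\mathcal H(\cdot)$ for the Banach space of bounded holomorphic maps to $\BC^2$. On a small ball in $\mathcal H(W_1)\oplus\mathcal H(\Omega_1)$ we have the holomorphic map
\[
\mathcal F(p_1,p_2)=\Phi(\cdot,p_1)-p_2\in\mathcal H(W_1\cap\Omega_1),\qquad\mathcal F(0)=0 .
\]
Its derivative at $0$ is the \v Cech differential of $\mathcal T$, whose kernel $H^0(\mathcal T)$ has finite dimension. The derivative is surjective. Indeed, let $\varrho$ be a smooth function equal to $1$ near $\PP^1\setminus\Omega_1$ and to $0$ near $\PP^1\setminus W_1$. Given $c\in\mathcal H(W_1\cap\Omega_1)$, write $c\,\bar\partial\varrho=\bar\partial e$ with $e$ a smooth section of $\mathcal T$. Then $c$ is the sum of $(1-\varrho)c+e\in\mathcal H(W_1)$ and $\varrho c-e\in\mathcal H(\Omega_1)$.

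\emph{Step 3: gluing.} Near $P(s)$, the functions $\zeta$ and $\chi=\chi_{P'}$ are coordinates on $\mathcal C$. In the chart $\Psi_2(s,\cdot)$ the map $f$ reads
\[
(\zeta,\chi)\mapsto\big(\zeta+\chi\,\mu_1(s,\zeta,\chi),\ \chi\,\mu_2(s,\zeta,\chi)\big),
\]
with $\mu_1,\mu_2$ holomorphic and $\mu_2\ne0$. The unit $\mu_2(s,0,0)$ on $W\cap\Omega$ defines a line bundle on $\PP^1$, which is some $\CO(j\cdot\infty)$. So it is the product of a unit on $W$ and a meromorphic function $\theta$ on $\Omega$ with no zero or pole outside $\infty$. Units on $W$ have logarithms. Hence $\log(\mu_2/\theta)$ is well defined for small $(\zeta,\chi)$.

For large $m$ and small $p_1$ and $p_2=(\zeta_2,k_2)$, consider the holomorphic maps
\begin{equation}\label{PIECES}
f\circ[m]\circ\Psi_1(s,p_1(s))\ \text{ on }W_1,\qquad
\Psi_2\big(s,\zeta_2(s),\theta(s)(v(s)e^{k_2(s)})^m\big)\ \text{ on }\Omega_1 .
\end{equation}
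Put $(\zeta,k)=\Phi(s,p_1(s))$ and $\chi=v(s)e^k$. The two maps agree on the overlap if
\[
\mathcal F_m(p_1,p_2):=\Big(\zeta+\chi^m\mu_1(s,\zeta,\chi^m),\ k+\frac1m\log\frac{\mu_2(s,\zeta,\chi^m)}{\theta(s)}\Big)-p_2
\]
vanishes. We have $\sup_{\Omega_1}|v|<1$. So, uniformly on a fixed small ball,
\[
\mathcal F_m=\mathcal F+\tfrac1m\mathcal R+O(\rho^m),
\]
with $\rho<1$ and with $\mathcal R$ bounded, holomorphic and independent of $m$. By the Cauchy estimates the derivatives satisfy the same estimate on a smaller ball. Apply the inverse function theorem on a closed complement of $H^0(\mathcal T)$. For all large $m$ we obtain a zero of $\mathcal F_m$ of the form
\begin{equation}\label{ASYMP}
(p_1,p_2)=p^*/m+O(m^{-2}),
\end{equation}
with $p^*$ independent of $m$. The maps \eqref{PIECES} then glue to $\psi_m:\PP^1\to Y_\sm$ with $\psi_m^{-1}(A)=\{\infty\}$.

\emph{Step 4: avoiding $\Sigma$.} The set $\psi_m(\Omega_1)$ lies within $O(\rho^m)$ of $A$, so it misses $\Sigma$ for large $m$. On the compact set $\PP^1\setminus\Omega_1\subset W_1$ we have $\psi_m=f\circ[m]\circ h_m$, where $h_m=\Psi_1(\cdot,p_1)$ tends to $h$. Let $s_1,\dots,s_n$ be the points of this compact set for which $f(G_{b(s_j)})$ meets $\Sigma$. There are finitely many, since $f^{-1}(\Sigma)$ is discrete and $b'(s_j)\neq0$. For large $m$, the map $h_m$ crosses $G_{b(s_j)}$ exactly once near $s_j$, and these crossings are the only places where $\psi_m$ can meet $\Sigma$.

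By \eqref{ASYMP} the crossing point is $h(s_j)\exp(c_j/m+O(m^{-2}))$, for some $c_j$ in the Lie algebra of $G_{b(s_j)}$. Its $m$-th power is $h(s_j)^m\exp(c_j+o(1))$. Since $h(s_j)$ has infinite order, the gaps between the integers $m$ for which this equals a given point tend to infinity. So $\psi_m$ meets $\Sigma$ only for a set of $m$ of density zero.
\end{proof}

\subsection{Two supplies of seeds}
The seeds come from classical solutions of the polynomial Pell equation: those given by torsion points of elliptic curves, and the Chebyshev polynomials.

\begin{prop}\label{ELL}
Let $A$ be smooth, and let $f$ be an algebraic family of conics such that $\wt B\to B$ has a ramification point $P_0$. Take $f(P_0)$ as the origin of $A$, and let $H$ be the smooth completion of $\wt B$. Suppose that the branch values of $f:H\to A$ lie in a set $\{\pm p_1,\pm p_2\}$ with $p_1,p_2\ne0$. Then $V$ is rich.
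\end{prop}

\begin{proof}
Fix a finite set $\Sigma\subset V$, and let $\iota$ be the involution of $H$ over the completion of $B$. By \eqref{FORM}, $f^*\alpha$ is odd under $\iota$, so $f\circ\iota=-f$ on $H$.

In a real $2$-torus, the circle subgroups with directions $(1,0)$, $(0,1)$ and $(1,1)$ meet pairwise only at $0$. One of them misses $p_1$ and $p_2$. So we can write $A=\BC/(\BZ+\BZ\tau)$, with $\IM\tau>0$, in such a way that a strip $|\IM\zeta|<2\epsilon$ contains no branch value. The strip lifts to a locally biholomorphic map $\wt\phi$ into $H$, with $\wt\phi(0)=P_0$, with $\wt\phi(-\zeta)=\iota\wt\phi(\zeta)$, and with some integer period $N$. For a large integer $M$, put
\[
A'=\BC/(2N\BZ+2M\tau\BZ).
\]
Let $S\subset A'$ be the union of the annuli $|\IM\zeta|<\epsilon$ and $|\IM(\zeta-M\tau)|<\epsilon$. Extend $\wt\phi$ to the second annulus by translation. Then $\wt\phi:S\to H$ is an equivariant lift of the isogeny $A'\to A$, and it sends all four $2$-torsion points to $P_0$.

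Let $\mathcal G$ be the even Green function of $A'$ with singularity $\log|\zeta|$. Put $t=e^{\pi i\zeta/N}$, $Q=e^{2\pi iM\tau/N}$ and $y=\log|t|/\log|Q|$. By \cite[Theorem VI.3.4]{Si},
\[
\mathcal G=\tfrac12\big(y^2-y+\tfrac16\big)\log|Q|+\log|1-t|+\sum_{n\ge1}\log\big|(1-Q^nt)(1-Q^n/t)\big| .
\]
The function $g_q(\zeta)=\mathcal G(q-\zeta)-\mathcal G(q+\zeta)$ is odd, and harmonic away from $\pm q$. For $q=M\tau/2$ the formula gives
\[
g_q(\zeta)=g_q(M\tau-\zeta)=-\frac{\pi}{2N}\IM\zeta+O(|Q|^{1/4})\qquad(|\IM\zeta|\le\epsilon).
\]
Fix $M$ large. Then $g_q<0$ on the boundary of the component of $A'\setminus S$ containing $q$. By the maximum principle and oddness, $\{g_q=0\}\subset S$. This remains true for all $q$ near $M\tau/2$.

Let $F$ be the finite set of $\zeta\in S$ with $2\zeta\ne0$ such that $\wt\phi(\zeta)$ lies outside $\wt B$, or over a zero of $\Delta$, or in a fiber whose image meets $\Sigma$. Consider the functions $q\mapsto g_q(\zeta)$ for $\zeta\in F$, and $q\mapsto\partial_\zeta g_q(\zeta)$ for $2\zeta=0$. They are real analytic outside finitely many points and unbounded, so their zero sets are nowhere dense. Choose a torsion point $q$ near $M\tau/2$ at which none of them vanishes.

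For a suitable $n$ there is a rational function $v$ on $A'$ with divisor $n(q)-n(-q)$. After scaling and squaring, we may assume that $v(-\zeta)=1/v(\zeta)$ and that $v=1$ at the $2$-torsion points. Then $\log|v|=ng_q$. The set $\Omega=\{|v|<1\}$ is connected, since each of its components contains a zero of $v$. We identify it with its image in $\PP^1=A'/\pm1$, and place $q$ at $\infty$. Let $\phi:\Omega\to A$ be the restriction of the isogeny.

The compact set $\PP^1\setminus\Omega$ has connected complement. So it has a neighborhood $W\subset(S\setminus F)/\pm1$ whose components are simply connected. Write $\wt\phi=(b,r)$ and put
\[
h=\Big(b,\ r\,\frac{1+v}{1-v}\Big).
\]
This is an even function of $\zeta$, so it is defined on $W$, and $b$ is unramified on $W$. Away from the $2$-torsion points, $r\ne0$ and $\chi_{\wt\phi}(h)=v$. At a $2$-torsion point, both $r$ and $1-v$ have simple zeros. So the second coordinate of $h$ is finite and nonzero there, and $h$ is a nontrivial element of the additive group $G_b$. We have constructed a seed adapted to $\Sigma$, and Proposition \ref{GLUE} applies.
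\end{proof}

\begin{prop}\label{NOD}
Let $A$ be isomorphic to the nodal cubic $y^2=x(x-1)^2$. Suppose that there is a family of conics over a neighborhood $B$ of $[0,1]\subset\BC$ such that $f$ identifies $\wt B\to B$ with the part of $x:A\to\PP^1$ over $B$. Then $V$ is rich.
\end{prop}

\begin{proof}
We take $\Delta=x(x-1)^2$ and $z=y$ on $\wt B$. Fix $\Sigma$. After shrinking $B$, only finitely many fibers $G_{x_j}$ have an image that meets $\Sigma$.

Choose $\theta_0\in\pi\BQ$ close to, but different from, $\pi/2$. Choose $n>0$ with $n\theta_0\in\pi\BZ$, and put $\kappa=1/\sin^2\theta_0$. We may assume that $[0,\kappa]\subset B$ and $\kappa\ne x_j$. On $\Omega=\PP^1\setminus[-1,1]$, write $s=(\nu+\nu^{-1})/2$ with $|\nu|<1$. Define $\phi=(x,y)$ and $v$ by
\[
x=\kappa(1-s^2),\qquad y=\sqrt\kappa\,(x-1)\frac{\nu-\nu^{-1}}{2i},\qquad v=\nu^{2n}.
\]
Since $x=1$ only at $s=\pm\cos\theta_0$, we have $\phi(\Omega)\subset A_\sm$.

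Let $T$ and $S$ be the polynomials with $T(\cos\theta)=\cos n\theta$ and $S(\cos\theta)=\sin n\theta/\sin\theta$. The zeros of $S$ are simple, include $\pm\cos\theta_0$, and do not include $\pm1$. On a thin convex neighborhood $W$ of $[-1,1]$ put
\[
h=(x,z_0/z_1),\qquad z_0=i\sqrt\kappa\,T(s),\qquad z_1=S(s)/(x-1).
\]
Both $z_0$ and $z_1$ are polynomials, and $z_0^2-\Delta z_1^2=-\kappa$. So $h$ maps $W$ into $G$. Moreover $z_0/z_1=y(1+v)/(1-v)$, which says that $\chi_{(x,y)}(h)=\nu^{2n}$. The map $h$ is an immersion, because $dx$ vanishes only at $s=0$, where $\Delta\ne0$ and $d\nu\ne0$. Thus we have a seed.

Over $x=0$ and $x=1$ we have $z_1\ne0$, so $h$ has infinite order there. Over $x_j\ne0,1$ it has finite order only if $\nu$ is a root of unity. In that case $(\nu,\nu_0)$, with $\nu_0=e^{i\theta_0}$, is a torsion point of the curve
\[
(\nu-\nu^{-1})^2=x_j(\nu_0-\nu_0^{-1})^2
\]
in $\Gm^2$. This curve contains no translate of a one-dimensional subtorus: substituting a monomial parametrization and comparing constant terms would give $x_j=1$. By the theorem of Ihara, Serre and Tate \cite{L}, a curve with this property has finitely many torsion points. So the seed is adapted to $\Sigma$ for all but finitely many $\theta_0$.
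\end{proof}

\subsection{Surfaces with an $E_8$ point}

\begin{prop}\label{E8}
If the interior $V$ of a pair has an $E_8$ point, then $V$ is rich.
\end{prop}

\begin{proof}
The $E_8$ point survives the MMP and cannot lie on the final conic bundle. So we may assume that $Y$ is a del Pezzo surface. Since $\wt Y$ has Picard number at most $9$, the degree is one. By the Weierstrass form of a fiber of type $\mathrm{II}^*$, we can choose coordinates $[t:u:x:y]$ on $\PP(1,1,2,3)$ such that
\[
Y=\{y^2=x^3-3cxu^4+au^6+tu^5\},\qquad A=\{t=0\}.
\]
The singular point is $[1:0:0:0]$. Let $B=\{w\in\BC: w(w^2-c)(5w^2-c)\ne0\}$, and let $\mathcal C\subset B\times\PP^2_{[\xi:\eta:u]}$ be the smooth conic bundle
\[
3w\eta^2=(\xi-3wu)^2+(w^2-c)u^2 .
\]
Define $f:\mathcal C\to\PP(1,1,2,3)$ by
\begin{align*}
t&=2(w^2-c)\xi+(5w^3-3cw-a)u,\\
3wx&=\xi^2-(5w^2+c)u^2,\\
3wy&=\eta\,\big(\xi^2+3w\xi u+(w^2-c)u^2\big).
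\end{align*}
Substitution shows that the equation of $Y$ holds. Where $u=0$ we have $t\ne0$ and $x\ne0$, so $f$ is a morphism to $Y_\sm$. In the chart $u=1$ we have $dx\wedge dy=dx\wedge dt/(2y)$, and hence
\begin{equation}\label{JAC}
f^*(dx\wedge dy)=\frac{5w^2-c}{w}\cdot\frac{d\xi\wedge dw}{\eta}.
\end{equation}
The form $dx\wedge dy$ on $Y_\sm$ and the form \eqref{JAC} on $\mathcal C$ both have divisor $-\{u=0\}$, and $f^*\{u=0\}$ is reduced. So $f$ is \'etale, and it is a family of conics with $\wt B=\{t=0\}$.

Let $e$ run over the three roots of $x^3-3cx+a$, and put
\[
Q_e=(w-e)^2+4(w^2-c),\qquad R=\prod_eQ_e=(11w^3-9cw-a)^2+4(w^2-c)^3 .
\]
Solving $t=0$ for $\xi$, with $u=1$, we find that $\wt B$ is given by $12w(w^2-c)^2\eta^2=R(w)$. On $\wt B$ the coordinate $x$ is a rational function $x(w)$, and for each root $e$
\begin{equation}\label{XW}
x(w)-e=\frac{Q_e(w)\,(w^2-ew+c-e^2)^2}{12w(w^2-c)^2}.
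\end{equation}

Suppose that $A$ is smooth, that is, $a^2\ne4c^3$. We have $\omega=dx\wedge dy/t$. By \eqref{JAC}, $f^*\alpha$ is a constant multiple of
\[
\frac{(5w^2-c)\,dw}{\sqrt{wR(w)}} .
\]
Since $wR$ has degree $7$, this form vanishes on the completion $H$ only where $5w^2=c$. So the branch values of $H\to A$ lie over the at most two values $x(w)$ with $5w^2=c$. Choose a root $e$ different from these values, and a zero $w_0$ of $Q_e$. We have $R(0)=a^2-4c^3\ne0$ and $R(\pm\sqrt c)=(a\mp2c\sqrt c)^2\neq0$, so $w_0(w_0^2-c)\ne0$. By \eqref{XW}, $x(w_0)=e$, and therefore $5w_0^2\ne c$. Thus $w_0\in B$, and $\wt B\to B$ is ramified over $w_0$. With $(e,0)$ as the origin, inversion on $A$ is $y\mapsto-y$. Proposition \ref{ELL} applies.

Suppose that $A$ is nodal. After scaling, $c=1$ and $a=2$, so $A$ is $y^2=(x+2)(x-1)^2$. Formula \eqref{XW} gives
\[
x(w)+2=\frac{(5w+4)(w+3)^2}{12(w+1)^2},\qquad x'(w)=\frac{(w+3)(5w^2-1)}{12(w+1)^3}.
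\]
So $x(w)$ maps the segment $[-\frac45,-\frac35]\subset B$ onto $[-2,1]$ with positive derivative. It is therefore biholomorphic between neighborhoods of these segments. Over these neighborhoods, $\wt B\to A$ is finite \'etale of degree one, hence an isomorphism. Proposition \ref{NOD} applies after an affine change of coordinates.
\end{proof}

\section{Boundary of type $(\lambda,0)$}\label{SECFIB}

Let $A=A_1+A_2$ with $A_1^2=\lambda$ and $A_2^2=0$. The pencil $|A_2|$ defines a ruling $t:Y\to\PP^1$ with $A_2=t^{-1}(\infty)$. We normalize $t$ so that the bisection $A_1$ is branched over $\pm2$. Contracting $(-1)$-curves in the fibers of $\wt Y$, we reach a $\PP^1$-bundle on which $A_1^2=4$. Line bundles on $A_1\setminus A_2\cong\Gm$ are trivial. So over $\A^1$ this bundle is $\A^1\times\PP^1$, with
\[
A_1=\{z^2-tz+1=0\}.
\]
The surface $\wt Y\setminus A_2$ is recovered by $4-\lambda$ successive blowups at points of the proper transform of $A_1$. The automorphism
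\begin{equation}\label{TWIST}
g(t,z)=(t,\ t-1/z)
\end{equation}
fixes $A_1$ pointwise. So it lifts to these blowups and preserves every component of every fiber. The curves contracted in $Y$ lie in fibers, so $g$ descends to $V$.

\begin{lem}\label{SHEAR}
Every ray other than $A_1$ has an infinite $g$-orbit. The rays along which $t$ has a pole of a given order form finitely many orbits.
\end{lem}

\begin{proof}
Near $t=\infty$ write $t=\epsilon+\epsilon^{-1}$, with $\epsilon$ a local parameter, and put $\chi=(z-\epsilon)/(z-\epsilon^{-1})$. Then $\omega$ is a constant multiple of $d\log\epsilon\wedge d\log\chi$, and $g^*\chi=\epsilon^{-2}\chi$. The rays other than $A_1$ are the monomial valuations with $(\operatorname{ord}\epsilon,\operatorname{ord}\chi)=(d,j)$ primitive and $d>0$. The map $g$ acts on them by $(d,j)\mapsto(d,j-2d)$.
\end{proof}

\begin{lem}\label{ORBIT}
Let a finitely generated group $\Gamma$ act on a surface $V$. Let $C\subset V$ be a closed integral curve with infinite orbit, and let $\Sigma\subset V$ be finite. If no point of $C\cap\Sigma$ has a finite orbit, then infinitely many translates of $C$ miss $\Sigma$.
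\end{lem}

\begin{proof}
Regard $\Sigma$ as a point $x=(x_1,\dots,x_n)$ of $V^n$. Let $Z$ be a component through $x$ of the Zariski closure of $\Gamma x$. Its stabilizer has finite index in $\Gamma$. If the $i$-th projection of $Z$ lay in $C$, its closure would be $C$ or $\{x_i\}$, and would be preserved by this stabilizer. Both cases are excluded. So some $\gamma x\in Z$ has no coordinate on $C$, and $\gamma^{-1}C$ misses $\Sigma$.

A subgroup of finite index fixes only finitely many points of $\gamma^{-1}C$, and there are countably many such subgroups. So $\gamma^{-1}C$ has a point with infinite orbit. Add this point to $\Sigma$ and repeat.
\end{proof}

For $\lambda=0$, the automorphisms used next are the Dehn twists of an affine cubic surface. The special role of the Cayley cubic in their dynamics is familiar from \cite{CL}.

\begin{prop}\label{CUBIC}
If $\lambda=0$, then $V$ is rich or is as in E4.
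\end{prop}

\begin{proof}
There are four blowups. Suppose that at most one of them lies over $t=2$; the case $t=-2$ is the same. The fiber over $2$ is tangent to $A_1$, so $C=\{t=2,\ z\ne1\}\cong\A^1$ is closed in $V$. On $C$, the map $g$ adds $1$ to the coordinate $1/(z-1)$, so it has no periodic point there. Exchanging the roles of $A_1$ and $A_2$ gives a second automorphism $g'$. The ray of $C$ is $A_1$, which has an infinite $g'$-orbit by Lemma \ref{SHEAR}. By Lemma \ref{ORBIT}, applied to $\langle g,g'\rangle$, the surface $V$ is rich.

Otherwise there are two blowups over each of $t=\pm2$. This determines the minimal resolution of $V$. The quotient of the toric pair $\PP^1\times\PP^1$ by inversion has exactly this description. So $V$ has the same minimal resolution as $\Gm^2/\{\pm1\}$, and the only complete curves on that resolution are its four exceptional curves.
\end{proof}

\section{Irreducible boundary case}\label{SECIRR}

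\subsection{Elliptic boundary}

\begin{prop}\label{SMOOTHA}
Let $(Y,A)$ be a pair with $A$ smooth. Then $V$ is rich, or $V$ has a double cover that maps dominantly to an elliptic curve.
\end{prop}

\begin{proof}
Let $Y_0$ be the end product of the MMP. Suppose first that it is a conic bundle. If one of the four fibers at which $A\to\PP^1$ ramifies is smooth, then $V$ is rich by Proposition \ref{ELL}, with $f$ an inclusion and $H=A$. Otherwise these four fibers are double. They remain divisible by two on $Y$, which arises from $Y_0$ by blowups supported at smooth points. So the normalized base change of $Y$ by $A\to\PP^1$ is a double cover as required. Each double fiber has at least three components on $\wt Y_0$, so in this last case $K_Y^2\le K_{Y_0}^2\le0$.

It remains to show that $V$ is rich whenever $Y$ is del Pezzo. We use induction on $\ell(V)$. By the previous paragraph we may assume that $Y$ has Picard number one, so that $\Cl(V)$ is finite. If $Y$ is smooth, then $Y=\PP^2$. As in \cite[\S3]{CZ}, pass to the cubic surface that is the triple cover branched along $A$. It contracts to a $\PP^1$-bundle, to which Proposition \ref{ELL} applies. If $Y$ has an $E_8$ point, use Proposition \ref{E8}.

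In the other cases take the cover of Lemma \ref{LOCAL}. The normalization of $Y$ in it is smooth along the reduced preimage of $A$, which is a smooth, ample, anticanonical curve. So it is a del Pezzo pair with smaller $\ell$, and the induction hypothesis applies.
\end{proof}

\subsection{Rational boundary}
The next lemma uses the change of lattice familiar from scattering diagrams; compare \cite{MS}.

\begin{lem}\label{TWO}
Let $V$ be obtained from a torus by two half point attachments, of weights $a_1,a_2$, on rays $v_1,v_2$ with $k=|\det(v_1,v_2)|\ge3$. Then $V$ is rich.
\end{lem}

\begin{proof}
Consider the isogeny of tori $T'\to T$ given by the sublattice with basis $a_1v_1,a_2v_2$. Along the boundary divisor of $v_1$ it has ramification index $a_1$ and residue degree $a_2k$. The center of the first attachment has an ideal $(x,y^{a_1})$ in local coordinates. At each of its $a_2k$ preimages this pulls back to an ideal $(x'^{a_1},y'^{a_1})$, whose normalized blowup is the ordinary blowup. The same holds for $v_2$. So there is a quasi-finite morphism to $V$ from a surface obtained from $T'\subset\PP^2$ by attaching two half points of weight one on one coordinate line and three on another.

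The boundary of this surface has type $(-1,-2,1)$. Two canonical blowdowns give a smooth pair with irreducible nodal boundary and $K^2=6$. This pair contracts to a $\PP^1$-bundle on which the boundary is a nodal bisection. Such a double cover of $\PP^1$ is isomorphic to $y^2=x(x-1)^2$. Apply Proposition \ref{NOD}.
\end{proof}

\begin{prop}\label{CYCLE}
Let $(Y,A)$ be a pair with $A$ a cycle and $V$ primitive. Suppose that $A$ has a component $A_1$ such that $A-A_1$ is zero or has negative definite intersection matrix. Then $V$ is rich.
\end{prop}

\begin{proof}
We use induction on $\ell(V)$. Contract the chain $A-A_1$. This gives a projective klt surface $\ol Y$ with an irreducible curve $\ol A$, such that $(\ol Y,\ol A)$ is log canonical, $K_{\ol Y}+\ol A\sim0$, and $V=\ol Y\setminus\ol A$.

Run the $K_{\ol Y}$-MMP. A curve $E$ contracted by a birational step has $E^2<0<\ol AE$, so $E\ne\ol A$. The step preserves the properties just listed and replaces $V$ by $V\setminus E$. As in Lemma \ref{MODEL}, a dlt blowup of the result is a pair with interior $V\setminus E$. By Lemma \ref{COVER}(3), this pair satisfies our hypotheses. So we may assume that $\ol Y$ has Picard number one or is a conic bundle of Picard number two.

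\emph{Case 1: Picard number one.} Then $\Cl(V)$ is finite. By Proposition \ref{E8} we may assume that there is no $E_8$ point. If $V$ is singular, take the cover of Lemma \ref{LOCAL}. By Lemma \ref{COVER}(4), it is primitive and has a single boundary component over $A_1$. The other boundary components are contracted in the normalization of $\ol Y$. So the induction hypothesis applies.

Suppose that $V$ is smooth. After canonical blowups there is a morphism $\pi$ from $Y$ to a toric surface, composed of half point attachments of weight one. The Picard number of $Y$ equals the number of components of $A$, so there are exactly two attachments. Let $v_1,v_2$ be their rays, and $E_1,E_2$ the total transforms of the exceptional curves. Write the pullback of an ample Cartier divisor on $\ol Y$ as
\[
\beta=\pi^*L-m_1E_1-m_2E_2,\qquad m_1,m_2\ge0 .
\]
The divisor $L$ is nef and big. It has degree zero on every toric boundary component other than $A_1$, $v_1$ and $v_2$. So these three rays are distinct, and the polygon of $L$ is a triangle whose edges normal to $v_1,v_2$ have lattice lengths $m_1,m_2$. With $k=|\det(v_1,v_2)|$ we obtain
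\[
0<\beta^2=km_1m_2-m_1^2-m_2^2 .
\]
Hence $k\ge3$, and Lemma \ref{TWO} applies.

\emph{Case 2: a conic bundle.} Choose $Y\to\ol Y$ with $A-A_1\ne0$. One fiber of $Y\to\PP^1$ consists of the chain $A-A_1$ and one more curve $E$. Run the MMP in this fiber. If the whole chain is contracted, then $E$ becomes a fiber through the node of the boundary. It is then a smooth fiber, since $AE\ge2$, and we blow up the node and contract $E$. In all cases we reach a pair $(Y',A_1+A_2)$ of Picard number two and type $(\lambda,0)$. Its interior $V'=V\setminus E$ is primitive. The surface $V$ is obtained from $V'$ by one half point attachment, on a ray $v\ne A_1$.

If $\lambda<0$, contract $A_1$; then $V'$ is rich by Case 1. If $\lambda=0$, then $A_1+A_2$ is ample, so $V'$ is affine. The only affine surface in E4 is $\Gm^2/\{\pm1\}$, which is not primitive. So $V'$ is rich by Proposition \ref{CUBIC}.

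Let $\lambda>0$. Make $\lambda$ canonical blowups on $A_1$. Then $|A_1|$ is a ruling, and the two neighbors of $A_1$ are sections in the smooth locus. So the relative MMP ends without double fibers, on a smooth surface. By \cite[Proposition 1.3]{GHK}, it follows that $V'$ is obtained from a torus by weighted half point attachments. As in Case 1, there are exactly two. Their rays $v_1,v_2$ are linearly independent, because $A_1$ and $A_2$ are numerically independent and so $V'$ has no nonconstant unit.

Let $g$ be the automorphism \eqref{TWIST} of $V'$. By Lemma \ref{SHEAR} the primitive vectors $g^jv$ are distinct. So for some $j$ and some $i\in\{1,2\}$ we have $g^jv\ne v_1,v_2$ and $|\det(g^jv,v_i)|\ge3$. The map $g^j$ identifies $V$ with a surface obtained from $V'$ by a half point attachment on $g^jv$. That surface has an open subset as in Lemma \ref{TWO}.
\end{proof}

\section{Proof of Theorem \ref{MAIN}}\label{SECPROOF}

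Write $U=V\setminus\Sigma$. By purity, covers of $V$ correspond to connected finite \'etale covers $U'\to U$. Since $\A^1$ and $\PP^1$ are simply connected, the $\A^1$ curves of $U$ are the images of those of $U'$. So in (2) and (3) we may assume that $U=U'$.

\subsection{Surfaces without exceptional covers}
If $A$ is smooth, part (1) is Proposition \ref{SMOOTHA}. Let $A$ be a cycle. By Lemma \ref{COVER}(2) we may assume that $V$ is primitive. Since $U$ is not of type E1, the pair $(\wt Y,A)$ is a genuine log K3 surface. Change its compactification as in Theorem \ref{CZ}, and contract the same $(-2)$-curves as before. Case C4 is E2, and case C3 with $\lambda>0$ is E3. In case C3 with $\lambda=0$, we apply Proposition \ref{CUBIC}. In cases C1 and C2, and in case C3 with $\lambda<0$, we apply Proposition \ref{CYCLE}. This proves (1).

\subsection{Types E1 and E2}
In type E1 the quasi-Albanese map of $U$ is nonconstant, and it contracts every $\A^1$ curve. If there were infinitely many such curves, the general fiber would consist of $\A^1$ curves. This contradicts their rigidity.

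Now let $A=A_1+A_2$ have type $(\lambda_1,\lambda_2)$ with $\lambda_1>0$ and $\lambda_2\ge0$. If $A_1$ and $A_2$ are numerically dependent, we are in type E1. Otherwise $\lambda_1\lambda_2\le3$ by the Hodge index theorem, and the orthogonal complement of $A_1,A_2$ is negative definite.

Let $C\subset\wt Y$ be the proper transform of the closure of an $\A^1$ curve of $V$. Put $a_i=CA_i$, and let $C_\perp$ be the projection of $C$ to that orthogonal complement. Blow up nodes of the boundary that lie on $C$, until the proper transform $\widehat C$ passes through none. Since $C$ has at most one branch at $A$, the multiplicities follow the Euclidean algorithm for $(a_1,a_2)$, and their squares add up to $a_1a_2$. Hence
\begin{equation}\label{HODGE}
\widehat C^2=C^2-a_1a_2=C_\perp^2-\frac{\lambda_2a_1^2-\lambda_1\lambda_2a_1a_2+\lambda_1a_2^2}{4-\lambda_1\lambda_2}.
\end{equation}
By adjunction, $\widehat C^2\ge\widehat A\widehat C-2$, where $\widehat A$ is the new boundary.

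In type E2, the right side of \eqref{HODGE} is a negative definite quadratic form in the class of $C$. So only finitely many classes occur. Since $\widehat C^2<0$, a class contains at most one such curve for each choice of a node of $A$. This proves (2).

\subsection{Types E3 and E4}
In type E3, the general fiber of $t:V\to\A^1$ is $\Gm$. So only finitely many $\A^1$ curves lie in fibers, and they include all complete ones. For any other $\A^1$ curve we have $a_2>0$, and \eqref{HODGE} gives
\[
-1\le\widehat A\widehat C-2\le\widehat C^2=C_\perp^2-\lambda a_2^2/4<0 .
\]
So $\widehat C$ is a $(-1)$-curve, $\widehat A\widehat C=1$ and $a_2\le2$. Thus $t$ has a pole of order $a_2\le2$ along the ray of $C$. A ray determines $a_1$ and $a_2$, and $C_\perp^2\ge-1$, so each ray belongs to finitely many curves. By Lemma \ref{SHEAR}, these curves form finitely many orbits, all of them infinite.

Choose an irreducible fiber $t=2\cos\pi r$ with $r\in\BQ\setminus\BZ$. The map $g$ has finite order on it, so the curves in the infinite orbits meet it within one finite set. Each of them does meet it, since $t$ is a nonconstant polynomial on the curve.

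In type E4, let $C$ be an $\A^1$ curve other than the exceptional curves, and consider the preimage in $\Gm^2$ of its image in the Cayley cubic. This preimage has at most two places at infinity, while every curve in a torus has at least two. So it is irreducible with exactly two, and some nontrivial character is constant on it. Being invariant under inversion, it has the form $\{\chi=\pm1\}$ with $\chi$ a primitive character. Conversely, each such curve gives an $\A^1$ curve. These curves form finitely many orbits, all infinite, and each of them contains the image of a point of order four.

In both types, then, a finite subset of $U$ meets every $\A^1$ curve of $U$. The closure in $V$ of an $\A^1$ curve of $U$ is either complete or disjoint from $\Sigma$. So if $U$ has infinitely many $\A^1$ curves, one of them lies in an infinite orbit and misses $\Sigma$. The converse is Lemma \ref{ORBIT}. This proves (3). \qed

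\begin{proof}[Proof of Corollary \ref{COR}]
An elliptic component of $D$ is not contracted by the MMP, so it is $A$. Part (1) follows from Proposition \ref{SMOOTHA} and Theorem \ref{MAIN}(2). In part (2), $Y$ is smooth and rational, so $V$ is primitive. Proposition \ref{CYCLE} gives C1 and C2. For C0, note that double fibers cannot occur in the proof of Proposition \ref{SMOOTHA} when $Y$ is smooth.
\end{proof}

\section{Examples}\label{SECEX}

\subsection{Deleting two points}
Let $V=(\A^1\times\PP^1)\setminus\{z^2-tz+1=0\}$, a genuine log K3 surface with boundary of type $(4,0)$. By \eqref{HODGE}, every $\A^1$ curve that is not in a fiber is a section $z=z_0(t)/z_1(t)$, with $z_0,z_1$ coprime. A section misses $A_1$ exactly when $z_0-\epsilon z_1$ is a unit of $\BC[\epsilon^{\pm1}]$, where $t=\epsilon+\epsilon^{-1}$. So these sections form the single $g$-orbit of $z=0$. Over $t=0$ the map $g$ exchanges $z=0$ and $z=\infty$. Hence the complement of these two points contains only the two $\A^1$ curves $t=\pm2$. On the other hand, the sections $z=0$ and $z=\infty$ are disjoint, so by Lemma \ref{ORBIT} the complement of any one point contains infinitely many.

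\subsection{The boundary does not decide}
Let $A'$ be an anticanonical pentagon of lines on the quintic del Pezzo surface $Y'$. Canonical blowups and blowdowns transform its type as follows:
\[
(-1,-1,-1,-1,-1)\to(1,0,0)\to(2,0,-1)\to(3,1).
\]
So the interior is of type E2. An automorphism of order five that rotates the pentagon preserves $\omega$ and acts freely near $A'$. The quotient $(Y,A)$ is a del Pezzo pair of degree one with irreducible nodal boundary. The smooth locus of its interior contains only finitely many $\A^1$ curves, although $(\wt Y,A)$ is genuine of type C1.

The surface $y^2=x^3-3xu^4+2u^6+u^5$ in $\A^3$ is also the interior of a del Pezzo pair of degree one with irreducible nodal boundary. By Proposition \ref{E8}, its smooth locus contains infinitely many $\A^1$ curves, even after any finite set is deleted.

\end{document}
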